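\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\la}{\lambda}

\begin{document}

\title{Discrete Whittaker processes and time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of O'Connell about the
discrete Whittaker process, a Markov chain on integer arrays of a given shape.
The first says that its restrictions to certain skew shapes are Markov, for
suitable initial laws. We deduce this, for all shapes and parameters at once,
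from the fact that the jump rates and their time reversals have the same sum
over the whole plane. The second says that the chain has a unique entrance law
from $+\infty$, under which these restrictions are again Markov. Here we use a
monotone coupling and two elementary estimates, and need no large deviation
principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fundamental Whittaker functions}

Fix integers $\alpha_1,\alpha_2,\ldots$. The quantum Toda chain with $r+1$
particles has eigenfunctions given by series, due to Hashizume~\cite{h} and
called fundamental $SL(r+1,\R)$ Whittaker functions. Their coefficients
$a_r(n)$, $n\in\Z_+^r$, obey
\begin{equation}\label{toda}
\Big[\sum_{i=1}^r n_i^2-\sum_{i=1}^{r-1}n_in_{i+1}+\sum_{i=1}^r\alpha_in_i\Big]a_r(n)
=\sum_{i=1}^r a_r(n-e_i),
\end{equation}
where $e_i$ is the $i$th unit vector. A solution, found by Ishii and
Stade~\cite{is}, is given by $a_0=1$ and
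\begin{equation}\label{IS}
a_r(n)=\sum_{k\in\Z^{r-1}}a_{r-1}(k)\prod_{i=1}^r
\frac1{(n_i-k_i)!\,(n_i-k_{i-1}+\alpha_i+\cdots+\alpha_r)!}.
\end{equation}
Here $k_0=k_r=0$ and, as everywhere below, $1/m!=0$ for integers $m<0$.
We take \eqref{IS} as the definition of $a_r$. The recursion \eqref{toda} will
not be assumed; it comes out of the proof.

\subsection{Reverse plane partitions}

We regard a partition $\la$ as the set of boxes
$\{(i,j)\in\N^2:\ j\le\la_i\}$, where $\N=\{1,2,\ldots\}$, and write $\la/\mu$
for the set difference when $\mu\subset\la$. The {\em successors} of $(i,j)$
are $(i,j+1)$ and $(i+1,j)$, and $\la^\circ$ consists of the boxes with both
successors in $\la$. For the staircase $\delta_{r+1}=(r,r-1,\ldots,1)$ we have
$\delta_{r+1}^\circ=\delta_r$.

{\em Every array is extended by zero to all of $\Z^2$.} An array $\pi\in\Z^\la$
is a reverse plane partition if $\pi_{ij}\ge\pi_{i,j-1}$ and
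$\pi_{ij}\ge\pi_{i-1,j}$ for all $(i,j)\in\la$.

\subsection{Discrete Whittaker processes}

In~\cite{noc23}, O'Connell introduced the continuous time Markov chain on
reverse plane partitions of shape $\la$ in which the entry $\pi_{ij}$ drops by
one at rate
$$b_{ij}=(\pi_{ij}-\pi_{i,j-1})(\pi_{ij}-\pi_{i-1,j}),$$
and proved the following.

\begin{thm}[O'Connell]\label{intro}
Let $\alpha\equiv0$ and $\la=\delta_{r+1}$. Start the chain with prescribed
boundary values $n_i=\pi_{i,r+1-i}$, $1\le i\le r$, and with the other entries
drawn from the law proportional to
$$\prod_{(i,j)\in\delta_r}\binom{\pi_{i,j+1}}{\pi_{ij}}\binom{\pi_{i+1,j}}{\pi_{ij}}.$$
Then the boundary values form a Markov chain, which jumps from $n$ to $n-e_i$
at rate $a_r(n-e_i)/a_r(n)$.
\end{thm}

The full result \cite[Theorems 2.2 and 5.1]{noc23} allows parameters $\alpha_i$
and any skew shape $\la/\mu$ with $\mu\subset\la^\circ$, and it identifies the
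conditional law of the hidden entries. It also holds for the chain started
from $+\infty$ \cite[Theorems 2.3 and 5.5]{noc23}. We will prove all of these
statements: see Theorem~\ref{main}, Corollaries~\ref{stair} and~\ref{doob}, and
Theorem~\ref{entrance}.

For staircases, the proof in~\cite{noc23} intertwines the Toda difference
operators of ranks $r$ and $r-1$, lifts this relation to arrays by induction,
and applies the theory of Markov functions. For other shapes, a Hamiltonian on
$\la/\mu$ is written down, and its intertwining with the generator is checked
by tracking terms along the boundary of $\mu$. The entrance law relies on a
large deviation principle and a convexity analysis of its rate function.
Ninness~\cite{nin} has carried the intertwining method over to a
$q$-deformation, and in~\cite{noc26} the relation between consecutive ranks is
extended to all the Toda Hamiltonians by a matrix factorisation.

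\subsection{Time reversal}

Our argument runs as follows, say for $\alpha\equiv0$. With respect to a
natural weight $w$, the time reversal of the jump at $(i,j)\in\la^\circ$ has rate
$$b'_{ij}=(\pi_{i,j+1}-\pi_{ij})(\pi_{i+1,j}-\pi_{ij}).$$
The rates $b$ look up and to the left, while the rates $b'$ look down and to
the right. Backwards in time, therefore, the outer entries do not feel the
inner ones. To make use of this we must compare the total forward and backward
rates, and we do so on the whole plane, where there is no boundary:
$$\sum_{v\in\Z^2}b_v=\sum_{v\in\Z^2}b'_v.$$
Indeed, exchanging $b$ and $b'$ amounts to rotating the array by half a turn,
and a translation invariant quadratic form is unchanged by this rotation. For
a staircase, discarding the terms which vanish leaves
$$\sum_{v\in\delta_{r+1}}b_v+\sum_{i=1}^{r-1}n_in_{i+1}
=\sum_{v\in\delta_r}b'_v+\sum_{i=1}^rn_i^2,$$
and the quadratic form in \eqref{toda} has appeared by itself. No induction on
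the shape is needed, and no Hamiltonian has to be known in advance.

\begin{rem}
The weight $w$, the quantities $b'$, the substance of Proposition~\ref{rev} and
the monotone coupling of Section~\ref{sec-el} come from~\cite{noc23}.
Proposition~\ref{bal} is equivalent to the identity at the centre of the proof
of \cite[Theorem 5.1]{noc23}, and \eqref{forward} is a transposed form of the
intertwining there. What we add is the derivation from the symmetry above, and
the estimates of Section~\ref{sec-el}. Labelle \cite[Lemma 5.1]{lab} proves a
$q$-analogue of the identity for two adjacent diagonals by telescoping over
$\Z$, as a step in an induction on the rank.

Matching total forward and backward rates is the idea of Kelly's
lemma~\cite{kelly}; see~\cite{ct} for a related growth model on a torus. The
link between Markovian projections and time reversal is
classical~\cite{ks,mr}. The last step in the proof of Theorem~\ref{main} is the
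argument of Rogers and Pitman~\cite{rp} on a finite state space, and we use the
term `Gibbs' as in~\cite{bp}. No result from these works is assumed.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec-main} proves the projection theorem. Section~\ref{sec-doob}
rewrites the generator of the projection in the forms used in~\cite{noc23},
and in particular gives Theorem~\ref{intro}. Section~\ref{sec-el} treats the
entrance law.

\section{Main result for general shapes}\label{sec-main}

Fix a non-empty partition $\la$ and a partition $\mu\subset\la^\circ$. In this
section the integers $\alpha_i$ may have either sign. Choose integers $\nu_i$,
$i\in\Z$, with $\nu_i-\nu_{i+1}=\alpha_i$ for $i\ge1$, and put
$\beta_{ij}=\nu_i-\nu_{i+j}$ for $(i,j)\in\Z^2$. Thus
$\beta_{ij}=\alpha_i+\cdots+\alpha_{i+j-1}$ on $\N^2$. For $\pi\in\Z^\la$ and
$(i,j)\in\Z^2$, define
$$x_{ij}=\pi_{ij}-\pi_{i,j-1},\qquad y_{ij}=\pi_{ij}-\pi_{i-1,j}+\beta_{ij},$$
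$$b_{ij}=x_{ij}\,y_{ij},\qquad b'_{ij}=x_{i,j+1}\,y_{i+1,j}.$$
Let $\Pi$ be the set of $\pi\in\Z^\la$ with $x_v,y_v\ge0$ for all $v\in\la$,
and let $e_v$ be the array with a single $1$ at $v$. The discrete Whittaker
process is the Markov chain on $\Pi$ with generator
$$G=\sum_{v\in\la}b_v(\pi)D_v,\qquad D_vf(\pi)=f(\pi-e_v)-f(\pi).$$
Its entries are non-negative and never increase, so from any initial state it
moves within a finite set.

The weight
$$w(\pi)=\prod_{v\in\la}\frac1{x_v!\,y_v!}$$
is positive on $\Pi$ and zero elsewhere on $\Z^\la$. For $(i,j)\in\la$, let
$c_{ij}$ be the product $x_{i,j+1}\,y_{i+1,j}$ with any factor whose index lies
outside $\la$ omitted. Then $c_u=b'_u$ for $u\in\mu$. For $v\in\la/\mu$, the
value of $c_v$ depends only on the restriction $\sigma=\pi|_{\la/\mu}$.

\begin{prop}\label{rev}
For all $\pi\in\Z^\la$ and $v\in\la$,
$$w(\pi+e_v)\,b_v(\pi+e_v)=w(\pi)\,c_v(\pi).$$
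\end{prop}

\begin{proof}
Raising $\pi_{ij}$ by one raises $x_{ij}$ and $y_{ij}$ by one, and lowers
$x_{i,j+1}$ and $y_{i+1,j}$ by one. Now use $m/m!=1/(m-1)!$, which holds for
every integer $m$.
\end{proof}

\begin{prop}\label{bal}
For $\pi\in\Z^\la$, the quantity
$$P=\sum_{v\in\la}b_v-\sum_{u\in\mu}b'_u$$
depends only on $\sigma=\pi|_{\la/\mu}$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{plane}
\sum_{v\in\Z^2}b_v=\sum_{v\in\Z^2}b'_v,
\end{equation}
both sums being finite. Let $C(h)=\sum_v\pi_v\pi_{v+h}$ for $h\in\Z^2$. Since
$C(h)=C(-h)$, the terms quadratic in $\pi$ add up to
$C(0,0)-C(0,1)-C(1,0)+C(1,-1)$ on each side. The linear terms differ by
$$\sum_{i,j}x_{ij}(\beta_{ij}-\beta_{i+1,j-1})
=\sum_i(\nu_i-\nu_{i+1})\sum_jx_{ij}=0.$$
This proves \eqref{plane}, and hence
$$P=\sum_{v\notin\mu}b'_v-\sum_{v\notin\la}b_v.$$
No entry from $\mu$ occurs on the right. For $v\notin\la$, this is because $v$
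is neither a box of $\mu$ nor a successor of one. For $v\in\N^2\setminus\mu$,
it is because the successors of $v$ also lie outside $\mu$. Finally, $b'_v=0$
for $v\notin\N^2$, since $x_{i,j+1}=0$ if $i\le0$ or $j<0$, and $y_{i+1,0}=0$.
\end{proof}

The {\em fibre} over $\sigma\in\Z^{\la/\mu}$ is the set of $\pi\in\Pi$ with
$\pi|_{\la/\mu}=\sigma$. It is finite, as each row increases weakly from zero
and ends outside $\mu$. Let $a(\sigma)$ be the sum of $w$ over this fibre, and
let $\Sigma=\{\sigma:\ a(\sigma)>0\}$. For $\sigma\in\Sigma$, let $K_\sigma$ be
the probability distribution $w(\pi)/a(\sigma)$ on the fibre. Call a signed
measure on $\Pi$ {\em Gibbs} if it has the form $g(\pi|_{\la/\mu})\,w(\pi)$ for
some function $g$. The Gibbs probability measures are the mixtures of the
$K_\sigma$. Gibbs measures form a vector space which is closed under pointwise
limits and under restriction to a fibre.

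\begin{thm}\label{main}
Suppose that $\pi(t)$, $t\ge0$, has generator $G$ and a Gibbs initial law, and
put $\sigma(t)=\pi(t)|_{\la/\mu}$. Given $\{\sigma(s),\ s\le t\}$, the array
$\pi(t)$ has law $K_{\sigma(t)}$. Moreover, $\sigma(t)$ is a Markov chain on
$\Sigma$ with generator
$$L=\sum_{v\in\la/\mu}c_v(\sigma-e_v)\,\frac{a(\sigma-e_v)}{a(\sigma)}\,D_v.$$
\end{thm}

\begin{proof}
By conditioning on $\sigma(0)$, we may assume that the initial law has finite
support. Let $\theta(\pi)=g(\sigma)w(\pi)$ be any finitely supported Gibbs
measure, where $\sigma=\pi|_{\la/\mu}$. By Propositions~\ref{rev}
and~\ref{bal},
\begin{equation}\label{forward}
\begin{split}
(\theta G)(\pi)&=\sum_{v\in\la}\theta(\pi+e_v)\,b_v(\pi+e_v)
-\theta(\pi)\sum_{v\in\la}b_v(\pi)\\
&=w(\pi)\Big[\sum_{v\in\la/\mu}c_v(\sigma)\,g(\sigma+e_v)-P(\sigma)\,g(\sigma)\Big].
\end{split}
\end{equation}
So $\theta G$ is Gibbs. Hence so is $\theta e^{tG}=\sum_kt^k\,\theta G^k/k!$,
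all the terms being supported on one finite set. By alternately running the
chain and restricting to a fibre, we see that
$$\P\big(\sigma(t_1)=\sigma_1,\ldots,\sigma(t_k)=\sigma_k,\ \pi(t)=\cdot\,\big)$$
is Gibbs whenever $0\le t_1<\cdots<t_k\le t$. This is the first assertion.

Combining it with the Markov property of $\pi(t)$ gives
$$\P\big(\sigma(t+h)=\tau\mid\sigma(s),\ s\le t\big)
=\sum_\pi K_{\sigma(t)}(\pi)\,\P_\pi(\sigma(h)=\tau),$$
so $\sigma(t)$ is a time-homogeneous Markov chain. Differentiating at $h=0$, we
find that it jumps from $\sigma$ to $\sigma-e_v$ at rate
$\sum_\pi K_\sigma(\pi)b_v(\pi)$, and has no other jumps. By
Proposition~\ref{rev}, this rate is $c_v(\sigma-e_v)a(\sigma-e_v)/a(\sigma)$.
\end{proof}

\section{Staircase shapes and Doob transforms}\label{sec-doob}

It remains to match $L$ with the formulas of~\cite{noc23}. In \eqref{forward},
take $g$ to be the indicator of a single point and sum over $\pi$. As
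$\theta G$ has total mass zero,
\begin{equation}\label{rec}
P(\sigma)\,a(\sigma)=\sum_{v\in\la/\mu}c_v(\sigma-e_v)\,a(\sigma-e_v).
\end{equation}
By Proposition~\ref{bal}, we may compute $P$ with all the entries in $\mu$ set
to zero. Then $b_u=0$ throughout $\mu$, and $b'_u=0$ unless $u$ ends a row of
$\mu$. Thus
\begin{equation}\label{PV}
P(\sigma)=\sum_{v\in\la/\mu}b_v(\sigma)-V(\sigma),\qquad
V(\sigma)=\sum_{i:\,\mu_i>0}\sigma_{i,\mu_i+1}\big(\sigma_{i+1,\mu_i}+\beta_{i+1,\mu_i}\big).
\end{equation}
Note that $\sigma_{i+1,\mu_i}=0$ unless $(i,\mu_i)$ is a corner of $\mu$, so $V$
is the potential of \cite[Section 5]{noc23}.

\begin{cor}\label{stair}
Let $\la=\delta_{r+1}$, $\mu=\delta_r$ and $n_i=\sigma_{i,r+1-i}$. Then
$a(\sigma)=a_r(n)$, the recursion \eqref{toda} holds, and $L$ has jump rates
$a_r(n-e_i)/a_r(n)$.
\end{cor}

\begin{proof}
The factors of $w$ indexed by $\la/\mu$ make up the product in \eqref{IS}, with
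$k_i=\pi_{i,r-i}$. So $a$ obeys the recursion which defines $a_r$. No box of
$\la/\mu$ has a successor in $\la$, so $c_v=1$ there, which gives the rates.
By \eqref{PV},
$$P=\sum_{i=1}^rn_i(n_i+\beta_{i,r+1-i})-\sum_{i=1}^{r-1}n_i(n_{i+1}+\beta_{i+1,r-i}),$$
and \eqref{rec} becomes \eqref{toda}.
\end{proof}

From now on we assume that every $\alpha_i\ge0$, as in
\cite[Section 5]{noc23}. Replacing the entries in $\mu$ by zero then preserves
$\Pi$, so $\Sigma$ consists of those $\sigma$ whose extension by zero lies in
$\Pi$. For $\pi\in\Pi$, put
$$W(\pi)=\prod_{(i,j)\in\mu}\binom{\pi_{i,j+1}}{\pi_{ij}}
\binom{\pi_{i+1,j}+\beta_{i+1,j}}{\pi_{ij}}\frac{\pi_{ij}!}{(\pi_{ij}+\beta_{ij})!}.$$
Let $A(\sigma)$ be the sum of $W$ over the fibre of $\sigma$, and let
$$H=\sum_{v\in\la/\mu}b_v(\sigma)D_v+V(\sigma).$$

\begin{cor}\label{doob}
On the fibre over $\sigma\in\Sigma$ we have $K_\sigma=W/A(\sigma)$. Moreover,
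$L=A^{-1}\circ H\circ A$ and $HA=0$ on $\Sigma$.
\end{cor}

\begin{proof}
The factor of $W$ at $(i,j)$ is
$$\frac1{x_{i,j+1}!\,y_{i+1,j}!}\cdot\frac{\pi_{i,j+1}!}{\pi_{ij}!}\cdot
\frac{(\pi_{i+1,j}+\beta_{i+1,j})!}{(\pi_{ij}+\beta_{ij})!}.$$
The last two ratios telescope along the rows and columns of $\mu$, leaving the
factors $1/x_{i1}!$ and $1/y_{1j}!$ and a function of $\sigma$. So $W/w$ is
constant on each fibre, which proves the first claim. Evaluating the constant
at $\pi=\sigma$ gives $A(\sigma)=\gamma\,a(\sigma)/w(\sigma)$, where
$\gamma=\prod_{u\in\mu}1/\beta_u!$. By Proposition~\ref{rev} with
$\pi=\sigma-e_v$, the jump rates of $L$ therefore equal
$b_v(\sigma)A(\sigma-e_v)/A(\sigma)$, both being zero if
$\sigma-e_v\notin\Sigma$. By \eqref{rec} and \eqref{PV}, both $L$ and
$A^{-1}\circ H\circ A$ have diagonal entries $-P(\sigma)$. So they agree, and
$L1=0$ gives $HA=0$.
\end{proof}

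Theorem~\ref{intro} is the case $\alpha\equiv0$ of Theorem~\ref{main} and these
two corollaries.

\begin{rem}
As printed in the arXiv version of \cite[Section 5]{noc23}, the weight $W$ also
has binomial factors for certain pairs of adjacent boxes which both lie in
$\la/\mu$. There are none in the setting of Corollary~\ref{stair}. Such factors
depend only on $\sigma$, so they affect neither $K_\sigma$ nor the process, but
they must be omitted for $HA=0$ to hold. For example, if $\la=(2,2,1)$,
$\mu=(1,1)$ and $\alpha\equiv0$, keeping the factor
$\binom{\sigma_{22}}{\sigma_{12}}$ would give $HA=-3$ at
$(\sigma_{12},\sigma_{22},\sigma_{31})=(1,2,0)$.
\end{rem}

\section{The entrance law}\label{sec-el}

Let $p_t$ be the transition kernel of $G$. We say that arrays tend to $+\infty$
if all their entries do, and that probability measures on $\Pi$ tend to
$+\infty$ if every entry does so in probability. Since $\alpha_i\ge0$, the
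constant non-negative arrays on $\la$ and on $\la/\mu$ belong to $\Pi$ and
$\Sigma$, respectively. As in~\cite{noc26}, an {\em entrance law from
$+\infty$} is a family of probability measures $\eta_t$, $t>0$, on $\Pi$ such
that $\eta_sp_t=\eta_{s+t}$ and $\eta_t\to+\infty$ as $t\downarrow0$.

The following estimate takes the place of the large deviation principle in
\cite[Proposition 5.4]{noc23}.

\begin{prop}\label{large}
If $\sigma\to+\infty$ in $\Sigma$, then $K_\sigma\to+\infty$.
\end{prop}

\begin{proof}
Let $\pi$ have law $K_\sigma$. Working inwards from $\la/\mu$, it suffices to
show that the entry at $u\in\mu$ tends to $+\infty$ in probability if the
entries at its two successors do. Fix $k\ge0$. Summing Proposition~\ref{rev}
over the arrays with restriction $\sigma$ and $\pi_u\le k$ gives
$$\E[\,b'_u;\ \pi_u\le k\,]=\E[\,b_u;\ \pi_u\le k+1\,]\le(k+1)(k+1+\beta_u).$$
Now $b'_u\ge0$ always, and $b'_u\ge M^2$ if $\pi_u\le k$ and both successor
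entries are at least $k+M$, where $M>0$. Hence
$\limsup\P(\pi_u\le k)\le(k+1)(k+1+\beta_u)/M^2$, and $M$ is arbitrary.
\end{proof}

\begin{thm}\label{entrance}
There is exactly one entrance law $(\eta_t)$ from $+\infty$. If probability
measures $\theta_N$ on $\Pi$ tend to $+\infty$, then $\theta_Np_t\to\eta_t$ in
total variation for each $t>0$. For every $\mu\subset\la^\circ$, the
conclusions of Theorem~\ref{main} hold for the chain $\pi(t)$, $t>0$, with this
entrance law.
\end{thm}

\begin{proof}
Order arrays entrywise. If $\rho\le\pi$ in $\Pi$ and $\rho_v=\pi_v$, then
$b_v(\rho)\ge b_v(\pi)$. So, as in~\cite{noc23}, two copies of the chain can be
kept in order. Where they differ they jump independently; where they agree,
both jump at rate $b_v(\pi)$ and the lower one alone at rate
$b_v(\rho)-b_v(\pi)$. For an upward closed set $U$, it follows that
$p_t(\pi,U)$ is increasing in $\pi$, and so tends to its supremum as
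$\pi\to+\infty$. A single point is the difference of two such sets, so we may
define
$$\eta_t(\rho)=\lim_{\pi\to+\infty}p_t(\pi,\rho).$$

To see that no mass is lost, put $|\pi|=\sum_v\pi_v$ and
$\kappa=\sum_{(i,j)\in\la}(i+j-1)$. Let $m$ be the maximum of
$\pi_{ij}/(i+j-1)$ over $\la$, so that $m\ge|\pi|/\kappa$. At a box where it is
attained, $x_{ij}\ge m$ and $y_{ij}\ge m$. The total jump rate is therefore at
least $|\pi|^2/\kappa^2$. Each jump lowers $|\pi|$ by one, so the expected time
to reach the finite set $F_k=\{|\pi|\le k\}$, $k\ge1$, is at most
$\kappa^2\sum_{l>k}l^{-2}\le\kappa^2/k$. Thus
$$p_t(\pi,F_k)\ge1-\frac{\kappa^2}{kt}\qquad\text{for all }\pi\in\Pi.$$
Hence $\eta_t$ is a probability measure, and $p_t(\pi,\cdot)\to\eta_t$ in total
variation. Averaging over the starting point gives $\theta_Np_t\to\eta_t$.

Passing to the limit in $p_sp_t=p_{s+t}$ gives $\eta_sp_t=\eta_{s+t}$. For each
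$\rho\in\Pi$, monotonicity gives $\eta_t(\pi\ge\rho)\ge p_t(\rho,\rho)$, which
tends to $1$ as $t\downarrow0$. So $(\eta_t)$ is an entrance law from
$+\infty$. If $(\eta'_t)$ is another, then letting $s\downarrow0$ in
$\eta'_tp_s=\eta'_sp_t$ gives $\eta'_t=\eta_t$.

Finally, by Proposition~\ref{large}, $\eta_t$ is the limit of $K_\sigma p_t$ as
$\sigma\to+\infty$. These measures are Gibbs by Theorem~\ref{main}, and hence
so is $\eta_t$. Theorem~\ref{main} therefore applies from any time $s>0$
onwards. This suffices, since any finite set of positive times lies in some
interval $[s,\infty)$.
\end{proof}

\end{document}
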